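\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cat}[2]{\mathcal{#1}_{#2}^*}
\newcommand{\catt}[2]{\widetilde{\mathcal{#1}}_{#2}^*}
\newcommand{\eS}{e_{\mathcal{S}}}
\newcommand{\eF}{e_{\mathcal{F}}}
\newcommand{\eL}{e_{\mathcal{L}}}

\title{The range of the Euler characteristics of $p$-subgroup categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fix a prime $p$. We show that the Euler characteristics of the Frobenius
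  categories $\cat FG$ of nonidentity $p$-subgroups of finite groups $G$ are
  exactly the $p$-local integers, and that those of the linking categories
  $\cat LG$ are exactly the rational numbers. For the transporter and orbit
  categories we find the closure of the set of values. We also compute
  $\chi(\cat F{A_n})$ for all alternating groups and show that it tends to
  $1$. This answers three questions of Jacobsen and M\o ller.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the numbers that occur as Euler characteristics, in
Leinster's sense \cite{leinster}, of categories of $p$-subgroups of finite
groups.

Let $G$ be a finite group and $p$ a prime. The nonidentity $p$-subgroups of
$G$ form a poset $\cat SG$. They are also the objects of the transporter
category $\cat TG$, the linking category $\cat LG$, the Frobenius category
$\cat FG$, its exterior quotient $\catt FG$, and the orbit category
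$\cat OG$. With $N_G(H,K)=\{g\in G\mid H^g\le K\}$, the morphism sets are
\begin{alignat*}{2}
  \cat TG(H,K)&=N_G(H,K) &\qquad
  \cat LG(H,K)&=O^pC_G(H)\backslash N_G(H,K)\\
  \cat FG(H,K)&=C_G(H)\backslash N_G(H,K) &
  \catt FG(H,K)&=C_G(H)\backslash N_G(H,K)/K\\
  \cat OG(H,K)&=N_G(H,K)/K
\end{alignat*}
The main theorem of Jacobsen and M\o ller \cite[Theorem 1.1]{JM} states that
$\chi(\cat SG)=|G|\chi(\cat TG)$, that $\chi(\catt FG)=\chi(\cat FG)$, and
that
\begin{equation}\label{eq:JM}
  \chi(\cat CG)=\sum_{[H]}\frac{-\mu(H)}{|\cat CG(H,H)|}
  \quad(\mathcal C=\mathcal T,\mathcal L,\mathcal F),\qquad
  \chi(\cat OG)=\chi(\cat TG)+\frac{p-1}{p}\sum_{[C]}\frac1{|N_G(C):C|}.
\end{equation}
Here $[H]$ runs through the conjugacy classes of nonidentity $p$-subgroups,
$[C]$ through the cyclic ones, and $\mu$ is the M\"obius function.

They also prove that $\chi(\cat FG)$ and $\chi(\cat OG)$ lie in the ring
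$\Z_{(p)}$ of rational numbers with denominator prime to $p$
\cite[Corollaries 4.6, 5.2]{JM}. They show that $0\le\chi(\cat FG)\le1$ when
a Sylow $p$-subgroup is normal or abelian, and they give an example with
$\chi(\cat FG)=10/9$. In \cite[\S5]{JM} they ask whether $\chi(\cat FG)$ is
positive whenever $p$ divides $|G|$, and whether it can be arbitrarily large.
They also leave open whether the sequence $\chi(\cat F{A_n})$ converges.
Later work explains the identity $\chi(\catt FG)=\chi(\cat FG)$ by a homotopy
equivalence \cite{GM}, treats equivariant versions \cite{M15}, and relates
the orbit category to the theorems of Frobenius and Brown \cite{M19}. To our
knowledge the three questions have remained open.

Our main result is the following.

\begin{thm}[Ranges of Euler characteristics]\label{thm:main}
  Let $p$ be any prime.
  \begin{enumerate}
  \item\label{main:F} The set of values of $\chi(\cat FG)=\chi(\catt FG)$ on
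    finite groups is exactly $\Z_{(p)}$. Every value is attained by a group
    $G=V\rtimes(A\rtimes P)$, where $V$ and $P$ are abelian $p$-groups and
    $A$ is an abelian $p'$-group.
  \item\label{main:L} The set of values of $\chi(\cat LG)$ on finite groups
    is exactly $\Q$. Every value is attained by a group having a normal Sylow
    $p$-subgroup of class at most $2$ with abelian quotient.
  \item\label{main:O} Already on metabelian groups, the values of
    $\chi(\cat TG)$ are dense in $\R$, and the values of $\chi(\cat OG)$,
    embedded diagonally, are dense in $\R\times\Z_p$.
  \end{enumerate}
\end{thm}

Thus $\chi(\cat FG)$ is unbounded in both directions, and $p$-local
integrality is the only restriction on it. The groups in \eqref{main:F} have
derived length at most $3$. This is best possible, because metabelian groups
only give values in $[0,1]$ (Remark~\ref{rmk:sharp}). Part \eqref{main:O} is
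weaker than the other two parts: we do not determine the exact ranges for
$\cat SG$, $\cat TG$ and $\cat OG$.

Integrality holds for abstract Frobenius categories as well
\cite[Theorem 7.3]{JM}, so we obtain their range too.

\begin{cor}
  As $\mathcal F$ runs through the saturated fusion systems over finite
  $p$-groups, the set of values of $\chi(\mathcal F^*)$ is $\Z_{(p)}$.
\end{cor}

For the alternating groups, Theorem~\ref{thm:gf} gives a generating function,
which settles the third question.

\begin{thm}\label{thm:alt}
  At every prime $p$ we have $\chi(\cat F{A_n})=1+O(n^{-1/(2p-2)})$ as
  $n\to\infty$.
\end{thm}

The proofs of \eqref{main:F} and \eqref{main:L} follow the same plan. After
a normalization, the Euler characteristic is multiplicative on direct
products. We construct one group with a value less than $-1$ and of suitable
$p$-adic valuation, and a family of groups whose values are fractions with a
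freely chosen numerator. Products of these groups give all the values.

The following notation is used throughout:
\begin{itemize}
\item all groups are finite, and $G_p$ is the set of elements of $G$ of
  $p$-power order, including $1$
\item $O_pG$ is the largest normal $p$-subgroup of $G$, and $O^pG$ is the
  subgroup generated by the $p'$-elements
\item $v_p$ is the $p$-adic valuation and $\Z_p$ is the ring of $p$-adic
  integers
\item $n_{p'}$ is the largest divisor of $n$ prime to $p$, and $\varphi$ is
  Euler's function
\item $\mu(H,K)$ is the M\"obius function of the subgroup lattice, and
  $\mu(K)=\mu(1,K)$
\end{itemize}

\section{Euler characteristics}

A weighting on a finite category $\mathcal C$ is a rational function
$k^\bullet$ on the objects with $\sum_b|\mathcal C(a,b)|k^b=1$ for all $a$.
If both $\mathcal C$ and its opposite have weightings, then
$\chi(\mathcal C)=\sum_bk^b$ \cite{leinster}. We use this definition only
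through \eqref{eq:JM}.

For a $p$-group $E$, Hall's formula \cite{hall} says that
$\mu(E)=(-1)^np^{\binom n2}$ if $E$ is elementary abelian of order $p^n$, and
$\mu(E)=0$ otherwise. By definition, $\sum_{E\le K}\mu(E)$ is $1$ for $K=1$
and $0$ for $K\neq1$. Put
\[
  \eS(G)=\sum_E\mu(E),\qquad
  \eF(G)=\frac1{|G|}\sum_E\mu(E)|C_G(E)|,\qquad
  \eL(G)=\frac1{|G|}\sum_E\mu(E)|O^pC_G(E)|,
\]
where $E$ runs through all $p$-subgroups of $G$, the identity subgroup
included. A subgroup $H$ has $|G:N_G(H)|$ conjugates, and a cyclic $p$-group
$C\ne1$ has $\frac{p-1}p|C|$ generators. Hence \eqref{eq:JM} becomes
\begin{equation}\label{eq:dict}
  \begin{aligned}
    \chi(\cat TG)&=\frac{1-\eS(G)}{|G|}, &\qquad
    \chi(\cat LG)&=\frac1{|G:O^pG|}-\eL(G),\\
    \chi(\cat OG)&=\frac{|G_p|-\eS(G)}{|G|}, &
    \chi(\cat FG)&=1-\eF(G).
  \end{aligned}
\end{equation}

The first part of the next lemma is due to Weisner \cite{weisner} and the
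second to Quillen \cite[Proposition 2.4]{quillen}.

\begin{lemma}\label{lemma:weisner}
  If $Z\ne1$ is a normal subgroup of a $p$-group $K$, then
  $\sum_{E\le K,\ EZ=K}\mu(E)=0$. If $O_pG\ne1$, then $\eS(G)=0$.
\end{lemma}
\begin{proof}
  Call the sum $w(K)$. Then
  $\sum_{Z\le K'\le K}w(K')=\sum_{E\le K}\mu(E)=0$, so $w(K)=0$ by induction
  on $|K|$. For the second claim, collect the terms of $\eS(G)$ according to
  $K=E\,O_pG$.
\end{proof}

For $\eS$ and $\eF$ the following product formula is in \cite[\S6]{JM}, and
the same argument covers $\eL$.

\begin{lemma}\label{lemma:prod}
  Each of $e=\eS,\eF,\eL$ satisfies $e(G_1\times G_2)=e(G_1)e(G_2)$.
\end{lemma}
\begin{proof}
  For $p$-subgroups $E_i\le G_i$, let $w(E_1,E_2)$ be the sum of $\mu(E)$
  over the subgroups $E\le G_1\times G_2$ with projections $E_1$ and $E_2$.
  The sum of $w(E_1',E_2')$ over all $E_1'\le E_1$, $E_2'\le E_2$ is $1$ if
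  $E_1\times E_2=1$ and $0$ otherwise. The same holds for
  $\mu(E_1')\mu(E_2')$, so $w(E_1,E_2)=\mu(E_1)\mu(E_2)$ by induction.
  Finally, every such $E$ has centralizer
  $C_{G_1}(E_1)\times C_{G_2}(E_2)$, and $O^p$ preserves direct products.
\end{proof}

The arithmetic behind Theorem~\ref{thm:main} is contained in the next lemma.

\begin{lemma}\label{lemma:arith}
  Let $u<-1$ and $r$ be rational numbers. Consider the two cases
  \begin{enumerate}
  \item[(a)] $v_p(u)=0$, $r\in\Z_{(p)}$, and $c(m)=\varphi(m)_{p'}/m$;
  \item[(b)] $v_p(u)<0$ and $c(m)=\varphi(m)/m$.
  \end{enumerate}
  In either case there are integers $k\ge1$, $m>1$ prime to $p$, and
  $0\le j\le m$, such that $r=u^k\,c(m)\,j/m$.
\end{lemma}
\begin{proof}
  Choose $N\ge3$ larger than all primes dividing the numerator or
  denominator of $u$ or the denominator of $r$. Let $m_0$ be the product of
  all primes $\ell\le N$ with $\ell\ne p$. The number $c=c(m_0^i)$ does not
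  depend on $i\ge1$. Its numerator divides $\prod_{\ell\mid m_0}(\ell-1)$, so
  it has no prime factor larger than $N$. Therefore every prime in the
  denominator of $t_k=r/(cu^k)$ divides $pm_0$. The prime $p$ does not occur
  there in case (a), nor in case (b) when $k$ is large. Since $u<-1$, we have
  $0\le t_k\le1$ for all large $k$ of a suitable parity. For such a $k$,
  write $t_k=j/m$ with $m=m_0^i$, $i\geq 1$.
\end{proof}

\section{Euler characteristics of some metabelian groups}\label{sec:meta}

By Dirichlet's theorem we may fix a prime $q\equiv1+p\pmod{p^2}$. Let $P$ be
elementary abelian of order $p^n$, $n\ge1$, and let $\mathcal M$ be its set
of maximal subgroups. For each $M\in\mathcal M$ choose an integer $d_M\ge1$,
and let $P$ act on $\F_q^{d_M}$ by scalars through a homomorphism
$P\to\F_q^\times$ with kernel $M$. Put
\begin{equation}\label{eq:K}
  W=\bigoplus_{M\in\mathcal M}\F_q^{d_M},\qquad K=W\rtimes P.
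\end{equation}
Euler characteristics of $p$-subgroup posets of coprime extensions were
studied by Hawkes and Isaacs \cite{HI}. We need both the size and the
$p$-adic valuation of $\eS(K)/|K|$.

\begin{lemma}\label{lemma:K}
  For the group \eqref{eq:K},
  \begin{align*}
    \frac{|K_p|}{|K|}&=p^{-n}\sum_{x\in P}\prod_{M\ni x}q^{-d_M},\\
    \frac{\eS(K)}{|K|}&=p^{-n}\sum_{E\le P}\mu(E)\prod_{M\ge E}q^{-d_M}
    =p^{-n}\sum_{I}\prod_{M\in I}(q^{-d_M}-1),
  \end{align*}
  where $I$ runs through the nonempty subsets of $\mathcal M$ with trivial
  intersection. If $n$ is fixed and all $d_M$ tend to infinity, then
  $\eS(K)/|K|\to(-1)^np^{n(n-3)/2}$.
\end{lemma}
\begin{proof}
  Every $p$-subgroup of $K$ is $W$-conjugate to exactly one subgroup
  $E\le P$, namely to its image in $P$. This subgroup has $|W:C_W(E)|$
  conjugates under $W$, and $|C_W(E)|=\prod_{M\ge E}q^{d_M}$. The same
  applies to $p$-elements. This proves the first two equalities.

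  For the third, write $q^{-d_M}=1+(q^{-d_M}-1)$ and expand. The coefficient
  of $\prod_{M\in I}(q^{-d_M}-1)$ is the sum of $\mu(E)$ over the subgroups
  $E$ of $\bigcap I$, where $\bigcap\emptyset=P$. It is $1$ if $\bigcap I=1$
  and $0$ otherwise. In the limit only the term $E=P$ survives, and it equals
  $p^{-n}\mu(P)$.
\end{proof}

\begin{cor}\label{cor:K}
  There is a group $K$ as in \eqref{eq:K} with $\eS(K)/|K|<-2p$ and
  $v_p(\eS(K)/|K|)=0$.
\end{cor}
\begin{proof}
  Take $n=5$, and let $I_0$ be a set of five maximal subgroups with trivial
  intersection. For $d$ prime to $p$, put $d_M=d$ if $M\in I_0$ and $d_M=pd$
  otherwise. As $d\to\infty$, the number $\eS(K)/|K|$ tends to $-p^5<-2p$.

  Since $q^{d_M}\equiv1+pd_M\pmod{p^2}$, the valuation of $q^{-d_M}-1$ is $1$
  for $M\in I_0$ and at least $2$ otherwise. A set $I$ with trivial
  intersection has at least five members. So in the last sum of
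  Lemma~\ref{lemma:K} the term $I_0$ has valuation $5$, and all other terms
  have larger valuation.
\end{proof}

\section{The range of $\chi(\cat FG)$}

By a character of an abelian $p'$-group $A$ we mean a homomorphism
$A\to\overline{\F}_p^{\,\times}$. For a set $X$ of characters put
\[
  A(X)=\{a\in A\mid\lambda(a)\ne1\text{ for all }\lambda\in X\}.
\]
The next proposition shows that a normal $p$-subgroup can be used to select
the elements that contribute to $\eF$.

\begin{prop}\label{prop:select}
  Let $H=A\rtimes P$, where $A$ is an abelian $p'$-group and $P$ is a
  $p$-group. Let $X$ be a $P$-stable set of characters of $A$. There is a
  finite $\F_pH$-module $V$ such that
  \[
    \eF(V\rtimes H)=\frac1{|H|}\sum_{a\in A(X)}\eS(A\rtimes C_P(a)).
  \]
\end{prop}
\begin{proof}
  Let $\F$ be a finite field containing the values of all $\lambda\in X$, and
  let $\F_\lambda$ be the one-dimensional $\F A$-module given by $\lambda$.
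  Put $V=\bigoplus_{\lambda\in X}\operatorname{Ind}_A^H\F_\lambda$ and
  $G=V\rtimes H$. Interchanging summations, as in
  \cite[Proposition 5.3]{JM}, gives
  \[
    |G|\eF(G)=\sum_{g\in G}\eS(C_G(g)).
  \]
  Let $h\in H$. For $g\in Vh$, the group $C_V(g)=C_V(h)$ is a normal
  $p$-subgroup of $C_G(g)$. By Lemma~\ref{lemma:weisner}, the coset $Vh$
  contributes nothing unless $C_V(h)=0$. If $C_V(h)=0$, then the $|V|$
  conjugates of $h$ under $V$ fill out $Vh$, and $C_G(h)=C_H(h)$. The coset
  then contributes $|V|\eS(C_H(h))$.

  If $h\notin A$, the $p$-part of $h$ is a nonidentity central element of
  $C_H(h)$, so $\eS(C_H(h))=0$. If $h\in A$, then $C_H(h)=A\rtimes C_P(h)$.
  As $X$ is $P$-stable, the characters of $A$ occurring in $V$ are exactly
  those in $X$. So for $h\in A$ we have $C_V(h)=0$ if and only if
  $h\in A(X)$.
\end{proof}

\begin{exmp}
  Let $p=2$, let $P=C_2$ interchange the factors of $A=C_3\times C_3$, and
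  let $X$ consist of the nontrivial characters that are trivial on one
  factor. Then $A(X)$ has four elements, two of which are fixed by $P$. Since
  $\eS(H)=-2$, we get $\eF(V\rtimes H)=(1+1-2-2)/18=-1/9$. This recovers the
  value $10/9$ of \cite[Example 5.7]{JM}.
\end{exmp}

Let $\mathfrak X$ be the class of groups $V\rtimes(A\rtimes P)$ with $V$ and
$P$ abelian $p$-groups and $A$ an abelian $p'$-group. It is closed under
direct products.

\begin{lemma}\label{lemma:Flarge}
  There is a group $G_0\in\mathfrak X$ with $\eF(G_0)<-1$ and
  $v_p(\eF(G_0))=0$.
\end{lemma}
\begin{proof}
  Let $K=W\rtimes P$ be as in Corollary~\ref{cor:K}, and let
  $U\le\F_q^\times$ have order $p$. Put $A=W\oplus\F_q$ and
  \[
    H=K\times(\F_q\rtimes U)=A\rtimes(P\times U).
  \]
  Let $X$ consist of all characters of $A$ that are nontrivial on the line
  $0\oplus\F_q$. Their kernels are the hyperplanes not containing this line.
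  These hyperplanes cover every vector except the nonzero vectors of the
  line. So $A(X)$ consists of those $q-1$ vectors. Each has stabilizer $P$
  in $P\times U$, and $\eS(A\rtimes P)=\eS(K\times C_q)=\eS(K)$.
  Proposition~\ref{prop:select} gives $G_0\in\mathfrak X$ with
  \[
    \eF(G_0)=\frac{q-1}{pq}\cdot\frac{\eS(K)}{|K|}.
  \]
  The first factor has valuation $0$ and is larger than $1/(2p)$.
\end{proof}

\begin{exmp}
  The same construction with $p=2$, $q=3$, $n=5$ and all $d_M=1$ gives a
  group $G$ with
  \[
    \eF(G)=\frac1{96}\Big(\frac1{3^{31}}-\frac{31}{3^{15}}+\frac{310}{3^7}
    -\frac{1240}{3^3}+\frac{1984}3-1024\Big)=-4.25\ldots
  \]
  Thus $\chi(\cat FG)>5$ and $\chi(\cat F{G\times G})<-17$.
\end{exmp}

\begin{lemma}\label{lemma:Ffrac}
  Let $m>1$ be prime to $p$, let $0\le j\le m$, and let $A=(\Z/m)^2$.
  \begin{enumerate}
  \item\label{frac1} There is a set $X$ of characters of $A$ with
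    $|A(X)|=\varphi(m)j$.
  \item\label{frac2} There is a group $G_{m,j}\in\mathfrak X$ with
    $\displaystyle\eF(G_{m,j})=\frac{\varphi(m)_{p'}}m\cdot\frac jm$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose $J\subseteq\Z/m$ with $|J|=j$. Let $X$ consist of the characters
  \[
    (x,y)\mapsto\omega\big((m/\ell)x\big),\qquad (x,y)\mapsto\omega(y-cx),
  \]
  where $\omega$ runs through the faithful characters of $\Z/m$, $\ell$
  through the prime divisors of $m$, and $c$ through the complement of $J$.
  Then $(x,y)\in A(X)$ if and only if $x$ is a unit and $y/x\in J$. This
  proves \eqref{frac1}.

  Let the Sylow $p$-subgroup $U$ of $(\Z/m)^\times$ act on $A$ by scalars.
  Then $X$ is $U$-stable, and $U$ acts freely on $A(X)$. Since $\eS(A)=1$,
  Proposition~\ref{prop:select} applied to $A\rtimes U$ gives a group with
  $\eF=\varphi(m)j/(m^2|U|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\eqref{main:F}]
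  All values lie in $\Z_{(p)}$ by \cite[Corollary 5.2]{JM}. Conversely, let
  $z\in\Z_{(p)}$. Apply Lemma~\ref{lemma:arith}.(a) with $u=\eF(G_0)$ and
  $r=1-z$ to obtain $k$, $m$, $j$. The group $G=G_0^k\times G_{m,j}$ lies in
  $\mathfrak X$, and $\eF(G)=1-z$ by Lemmas~\ref{lemma:prod} and
  \ref{lemma:Ffrac}. By \eqref{eq:dict}, $\chi(\cat FG)=z$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
  The groups $G$ and $\overline G=G/O_{p'}G$ have equivalent Frobenius
  categories. If $\overline G$ has a normal Sylow $p$-subgroup $P$, then
  $\chi(\cat FG)$ is the proportion of elements $x\in\overline G$ with
  $C_P(x)\ne1$ \cite[Corollary 5.4]{JM}, so it lies in $[0,1]$. This applies
  to $p$-solvable groups of $p$-length at most $1$. It applies in particular
  to metabelian groups, for which the commutator subgroup of $\overline G$ is
  a $p$-group. Thus derived length $3$ and $p$-length $2$ are both necessary
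  in Theorem~\ref{thm:main}.\eqref{main:F}.
\end{rmk}

\section{The range of $\chi(\cat LG)$}

Let $\mathfrak Y$ be the class of groups $G=O^pG$ having a normal Sylow
$p$-subgroup of class at most $2$ with abelian quotient. It is closed under
direct products, and $\chi(\cat LG)=1-\eL(G)$ for $G\in\mathfrak Y$.

\begin{lemma}\label{lemma:Llarge}
  There is a group $G_1\in\mathfrak Y$ with $\eL(G_1)<-1$ and
  $v_p(\eL(G_1))<0$.
\end{lemma}
\begin{proof}
  Fix a prime $\ell\ne p$. Let $Q>1$ be a power of $p$ with
  $Q\equiv1\pmod\ell$, and let $A$ be elementary abelian of order $\ell^n$,
  $n\ge1$. Let $V$ be the direct sum of the $\ell^n-1$ nontrivial
  one-dimensional $\F_QA$-modules. Then $G=V\rtimes A$ lies in $\mathfrak Y$.

  If $E\le V$ and $B=C_A(E)$, then $C_G(E)=V\rtimes B$, and
  $O^pC_G(E)=[V,B]\rtimes B$ has order $|V||B|/|C_V(B)|$. For $B\le A$, let
  $w(B)$ be the sum of $\mu(E)$ over all $E\le V$ with $C_A(E)=B$. If
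  $|A:B|=\ell^k$, then $|C_V(B)|=Q^{\ell^k-1}$. Hence
  \[
    \sum_{B\le B'\le A}w(B')=\sum_{E\le C_V(B)}\mu(E)=
    \begin{cases}1&B=A\\0&B<A,\end{cases}
  \]
  so that $w(B)=\mu(B,A)=(-1)^k\ell^{\binom k2}$. Writing $\binom nk_\ell$
  for the number of subgroups of index $\ell^k$, we get
  \begin{equation}\label{eq:eL}
    \eL(G)=\sum_{k=0}^n(-1)^k\binom nk_{\!\ell}\,
    \ell^{\binom k2-k}\,Q^{1-\ell^k}.
  \end{equation}
  The term $k=n$ has negative $p$-adic valuation, strictly smaller than that
  of any other term. So $v_p(\eL(G))<0$.

  Put $y=Q^{\ell-1}$ and choose $n$ with $y^{5/4}\le\ell^n<\ell y^{5/4}$. In
  \eqref{eq:eL}, the term $k=0$ is $1$, and the term $k=1$ is at most
  $-\ell^{n-2}/y\le-y^{1/4}/\ell^2$. For $k\ge2$ we have
  \[
    \binom nk_{\!\ell}\,\ell^{\binom k2}
    \le\binom nk_{\!\ell}\,|\mathrm{GL}_k(\F_\ell)|\le\ell^{nk},\qquad
    Q^{\ell^k-1}\ge y^{2^k-1}\ge y^{3k/2}.
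  \]
  These terms therefore have total absolute value at most
  $\sum_{k\ge2}(\ell y^{-1/4})^k$, which tends to $0$ as $Q\to\infty$. Thus
  $\eL(G)<-1$ for large $Q$.
\end{proof}

The factors $|C_V(B)|$ in this proof make it hard to prescribe $\eL$ exactly.
We remove them by replacing each one-dimensional module by a Sylow
$p$-subgroup of a three-dimensional unitary group.

\begin{prop}\label{prop:Lfrac}
  Let $X=\{\lambda_1,\dots,\lambda_d\}$ be a set of characters of an abelian
  $p'$-group $A$. There is a group $G\in\mathfrak Y$ with
  $\eL(G)=|A(X)|/|A|$.
\end{prop}
\begin{proof}
  Let $\F_Q$ contain the values of the $\lambda_i$, and write $\bar a=a^Q$
  for $a\in\F_{Q^2}$. Consider the $p$-group
  \[
    R=\{(a,b)\in\F_{Q^2}\times\F_{Q^2}\mid b+\bar b=a\bar a\},\qquad
    (a,b)(a',b')=(a+a',\,b+b'+a\overline{a'}).
  \]
  The subgroup $Z=\{(0,b)\mid b+\bar b=0\}$ is central and equals $[R,R]$,
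  and $R/Z\cong\F_{Q^2}$. An element $\nu\in\F_{Q^2}^\times$ acts on $R$ by
  the automorphism $(a,b)\mapsto(\nu a,\nu\bar\nu b)$. The subgroup
  $T=\{\nu\mid\nu\bar\nu=1\}$ has order $Q+1$ and centralizes $Z$. We have
  $[R,T]Z=R$, and hence $[R,T]=R$ because $Z$ lies in the Frattini subgroup.

  Define
  \[
    \widehat A=\{(x,\nu_1,\dots,\nu_d)\in A\times(\F_{Q^2}^\times)^d\mid
    \nu_i\bar\nu_i=\lambda_i(x)\text{ for all }i\},\qquad
    G=R^d\rtimes\widehat A,
  \]
  where $\nu_i$ acts on the $i$th factor $R_i$. Since the norm is surjective,
  $\widehat A\to A$ is surjective with kernel $T^d$. The conjugation action
  of $G$ on $Z^d$ factors through $G/R^dT^d=A$, and $A$ acts on the $i$th
  factor $Z_i$ by the scalars $\lambda_i$. Every subgroup $C$ with
  $R^dT^d\le C\le G$ satisfies $O^pC=C$, because $O^pC$ contains
  $C\cap\widehat A$ and $[R^d,T^d]=R^d$. In particular $G\in\mathfrak Y$.

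  We claim that the $p$-subgroups $E\not\le Z^d$ contribute $0$ to $\eL(G)$.
  For such an $E\le R^d$, let $i=i(E)$ be the least index for which $E$ has
  nonzero image in $R_i/Z_i$. An element of $C_G(E)$ acts on $R_i/Z_i$ by its
  coordinate $\nu_i$ and fixes a nonzero vector. So $\nu_i=1$, and the
  element centralizes $Z_i$. Hence $C_G(E)=C_G(EZ_i)$. Now fix $i$ and a
  $p$-subgroup $K\ge Z_i$ with $i(K)=i$. All subgroups $E$ with $EZ_i=K$ have
  $i(E)=i$ and centralizer $C_G(K)$. Their total contribution is $0$ by
  Lemma~\ref{lemma:weisner}. These families partition the $p$-subgroups
  $E\not\le Z^d$, which proves the claim.

  If $E\le Z^d$, then $C_G(E)\ge R^dT^d$, so
  $|O^pC_G(E)|/|G|=|C_G(E)|/|G|=|C_A(E)|/|A|$. Therefore
  \[
    \eL(G)=\frac1{|A|}\sum_{E\le Z^d}\mu(E)|C_A(E)|
    =\frac1{|A|}\sum_{x\in A}\ \sum_{E\le C_{Z^d}(x)}\mu(E)
    =\frac{|A(X)|}{|A|}.\qedhere
  \]
\end{proof}

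\begin{proof}[Proof of Theorem~\ref{thm:main}.\eqref{main:L}]
  Let $z\in\Q$. Apply Lemma~\ref{lemma:arith}.(b) with $u=\eL(G_1)$ and
  $r=1-z$ to obtain $k$, $m$, $j$. Lemma~\ref{lemma:Ffrac}.\eqref{frac1} and
  Proposition~\ref{prop:Lfrac} give $G_2\in\mathfrak Y$ with
  $\eL(G_2)=\varphi(m)j/m^2$. Then $G=G_1^k\times G_2$ lies in $\mathfrak Y$
  and has $\eL(G)=1-z$ by Lemma~\ref{lemma:prod}. So $\chi(\cat LG)=z$.
\end{proof}

\section{Euler characteristics of transporter and orbit categories}

Put $\alpha(G)=|G_p|/|G|$ and $\sigma(G)=\eS(G)/|G|$. Both are multiplicative
on direct products, and both equal $1/m$ on a cyclic group $C_m$ of order
prime to $p$. By \eqref{eq:dict},
$\chi(\cat OG)=\alpha(G)-\sigma(G)$ and $\chi(\cat TG)=|G|^{-1}-\sigma(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}.\eqref{main:O}]
  Let $y\ne0$ be real, $z\in\Z_p$, and $k\ge1$. Consider the groups $K$ of
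  \eqref{eq:K} in which all $d_M$ are divisible by $p^n$. Then
  $q^{d_M}\equiv1\pmod{p^{n+1}}$, so Lemma~\ref{lemma:K} gives
  $\alpha(K)\equiv1$ and $\sigma(K)\equiv0$ modulo $p\Z_{(p)}$. By the same
  lemma, we can let $K$ run through a sequence of such groups along which
  $\sigma(K)/y\to+\infty$.

  For a prime $\ell\equiv1\pmod p$, let $D$ be the nonabelian group of order
  $p\ell$ and put $\tau=(1-\ell^{-1})/p$. Then $\alpha(D)=1-\tau$ and
  $\sigma(D)=-\tau$, so
  \[
    x:=\chi(\cat O{K\times D})=\alpha(K)+\big(\sigma(K)-\alpha(K)\big)\tau.
  \]
  The coefficient of $\tau$ is a $p$-adic unit. We can prescribe $\tau$
  modulo $p^k$ by prescribing $\ell$ modulo $p^{k+1}$. By Dirichlet's theorem
  we may thus choose $\ell$, for each $K$, so that $x\equiv z\pmod{p^k}$.
  Since $0<\alpha(K)\le1$ and $1/(2p)\le\tau\le1$, we have $x/y\to+\infty$.

  Once $x/y>0$, choose a positive integer $m\equiv1\pmod{p^k}$ with
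  $|m-x/y|\le p^k$. The metabelian group $G=K\times D\times C_m$ has
  $\chi(\cat OG)=x/m$. This number is congruent to $z$ modulo $p^k$, and
  $|x/m-y|\le p^k|y|/m\to0$.

  If instead $m$ is chosen within $p^k$ of $\sigma(K)/y$, then
  $\chi(\cat T{K\times C_m})=(|K|^{-1}-\sigma(K))/m\to-y$.
\end{proof}

We have not been able to answer the natural remaining question:
\begin{itemize}
\item Is every $p$-local integer equal to $\chi(\cat OG)$ for some finite
  group $G$?
\end{itemize}

\section{Frobenius categories of alternating groups}

We obtain $\eF(G)$ by extrapolating a count of homomorphisms. A similar idea
is used by Yanovski \cite{yanovski} for homotopy cardinality.

\begin{lemma}\label{lemma:poly}
  There is a polynomial $h_G\in\Q[t]$ such that, for every $r\ge1$,
  $h_G(p^r)$ is the number of $G$-conjugacy classes of homomorphisms
  $C_p^r\to G$. It satisfies $h_G(0)=\eF(G)$.
\end{lemma}
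\begin{proof}
  The number of classes is $|G|^{-1}\sum_\rho|C_G(\operatorname{im}\rho)|$,
  summed over all homomorphisms $\rho$. There are $\prod_{i=0}^{k-1}(p^r-p^i)$
  surjections $C_p^r\to C_p^k$. So we may take
  \[
    h_G(t)=\frac1{|G|}\sum_{k\ge0}\ \sum_{E\le G,\ E\cong C_p^k}
    |C_G(E)|\prod_{i=0}^{k-1}(t-p^i).
  \]
  At $t=0$ the product equals $(-1)^kp^{\binom k2}=\mu(E)$.
\end{proof}

For $t=p^r$, the number of subgroups of index $p^k$ in $C_p^r$ is
$b_k(t)=\prod_{i=0}^{k-1}(t-p^i)/(p^k-p^i)$. Put
\[
  a_k=b_k(0)=\prod_{i=1}^k\frac1{1-p^i},\qquad k\ge0.
\]

\begin{thm}\label{thm:gf}
  For $n\ge2$, the number $1-\chi(\cat F{A_n})$ is the coefficient of $x^n$
  in
  \begin{alignat*}{2}
    &\prod_{k\ge0}(1-x^{p^k})^{-a_k}+\prod_{k\ge0}(1+x^{p^k})^{a_k}
    &\qquad&\text{if $p$ is odd,}\\
    &(1+x)\Big(2+\frac12\log\frac{1+x^2}{1-x^2}\Big)
    \prod_{k\ge2}(1-x^{2^k})^{-a_k}&&\text{if $p=2$.}
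  \end{alignat*}
\end{thm}
\begin{proof}
  Let $E=C_p^r$ and $t=p^r$, $r\ge1$. Conjugacy classes of homomorphisms from
  $E$ to the symmetric group $\Sigma_n$ are isomorphism classes of $E$-sets
  of size $n$. They have the familiar generating function
  $\prod_k(1-x^{p^k})^{-b_k(t)}$; see for instance \cite{tamanoi}. Call an
  $E$-set even if $E$ acts by even permutations. For $n\ge2$, an even $E$-set
  gives two $A_n$-classes of homomorphisms if all its automorphisms are even,
  and one class otherwise. The automorphism group is generated by
  translations of single orbits and by interchanges of two isomorphic orbits.

  Let $p$ be odd. All $E$-sets are even, translations are even, and
  interchanges are odd. So $h_{A_n}(t)$ is the coefficient of $x^n$ in
  \begin{equation}\label{eq:odd}
    \prod_{k\ge0}(1-x^{p^k})^{-b_k(t)}+\prod_{k\ge0}(1+x^{p^k})^{b_k(t)}.
  \end{equation}

  Let $p=2$. Translations and interchanges of orbits of size at least $4$ are
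  even. Hence all automorphisms of an $E$-set are even exactly when it has at
  most one fixed point and no orbit of size $2$, and such an $E$-set is even.
  Orbits of size $2$ correspond to nontrivial homomorphisms
  $\lambda\colon E\to\{\pm1\}$. An $E$-set is even exactly when the product
  of the homomorphisms belonging to its orbits of size $2$ is trivial. By
  orthogonality, the even unions of orbits of size $2$ have generating
  function
  \[
    \frac1t\sum_{v\in E}\prod_{\lambda\ne1}\frac1{1-\lambda(v)x^2}
    =(1-x^2)\,\Theta(t,x),\qquad
    \Theta(t,x)=\frac{(1-x^2)^{-t}+(t-1)(1-x^4)^{-t/2}}t.
  \]
  Fixed points contribute the factor $(1-x)^{-1}$. So $h_{A_n}(t)$ is the
  coefficient of $x^n$ in
  \begin{equation}\label{eq:even}
    (1+x)\big(\Theta(t,x)+1\big)\prod_{k\ge2}(1-x^{2^k})^{-b_k(t)}.
  \end{equation}
  The numerator of $\Theta$ vanishes at $t=0$. Thus $\Theta\in\Q[t][[x]]$,
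  and differentiation of the numerator gives
  $\Theta(0,x)=1+\frac12\log\frac{1+x^2}{1-x^2}$.

  In \eqref{eq:odd} and \eqref{eq:even}, the coefficient of $x^n$ is a
  polynomial in $t$ that agrees with $h_{A_n}$ at infinitely many points. The
  two polynomials are therefore equal. Put $t=0$ and use
  Lemma~\ref{lemma:poly}.
\end{proof}

\begin{exmp}
  At $p=2$ the series begins
  \[
    (1+x)\Big(2+x^2+\frac23x^4+\frac23x^6+\frac{22}{63}x^8
    +\frac{17}{35}x^{10}+\frac{178}{567}x^{12}+\frac{172}{405}x^{14}
    +\cdots\Big),
  \]
  in agreement with the values for $4\le n\le14$ found by computer in
  \cite[Table 3]{JM}.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
  Consider a product $\Pi(z)=\prod_k(1\pm z^{m_k})^{c_k}$ with
  $\sum_km_k|c_k|\le\gamma$, where $\gamma>0$. The coefficient of $z^n$ in
  $\log\Pi$ has absolute value at most $\gamma/n$. Hence the coefficients of
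  $\Pi$ are bounded in absolute value by those of $(1-z)^{-\gamma}$, which
  are $O(n^{\gamma-1})$.

  Let $p=2$ and $z=x^4$. The series $\sum_{k\ge2}2^{k-2}|a_k|$ has first term
  $1/3$ and ratios at most $2/7$, so its sum is at most $7/15$. The infinite
  product in Theorem~\ref{thm:gf} thus has coefficients $O(n^{-8/15})$. The
  remaining factor has coefficients $O(1/n)$. The whole series has
  coefficients $O(n^{-8/15}\log n)$, and this is $O(n^{-1/2})$.

  Let $p$ be odd and $z=x^p$. The two products in Theorem~\ref{thm:gf} are
  \[
    (1+x+\dots+x^{p-1})(1-z)^{-\frac{p-2}{p-1}}
    \prod_{k\ge2}(1-z^{p^{k-1}})^{-a_k},\qquad
    (1+x)(1+z)^{-\frac1{p-1}}\prod_{k\ge2}(1+z^{p^{k-1}})^{a_k}.
  \]
  The series $\sum_{k\ge2}p^{k-1}|a_k|$ has first term at most
  $\frac3{8(p-1)}$ and ratios at most $3/26$, so its sum is less than
  $\frac1{2(p-1)}$. Apart from the polynomial factors in $x$, both products
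  therefore satisfy the hypothesis above with
  $\gamma=\frac{p-2}{p-1}+\frac1{2(p-1)}=1-\frac1{2p-2}$.
\end{proof}

\end{document}
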